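\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\emptyset}
\newcommand{\Sig}{\Sigma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}

\title{Atomic Automata by Direct Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-paragraph proof of the theorem of Brzozowski and Tamm that a
nondeterministic finite automaton (NFA) determinizes to a minimal deterministic
automaton exactly when its reverse is atomic. The proof uses only the definitions,
builds no auxiliary automaton, and yields both implications at once.
We also give a short proof of their description of the \'atomaton, and we simplify
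their refutation of a claim of Sengoku: we exhibit a binary language whose minimal
NFAs have three states and are never atomic. No smaller example exists.
\end{abstract}

\begin{keyword}
atoms \sep regular languages \sep subset construction
\end{keyword}

\end{frontmatter}

\section{Introduction}

The subset construction of Rabin and Scott~\cite{RaSc59} turns a nondeterministic
finite automaton (NFA) $\cN$ into a deterministic one (DFA) $\cN^D$, which may have
redundant states. In 1963, Brzozowski~\cite{Brz63} found a sufficient condition for
$\cN^D$ to be minimal, and this condition underlies minimization by double reversal.
Brzozowski and Tamm~\cite{BrTa14} found the exact condition: the reverse $\cN^R$ must
be ``atomic''. This is the main theorem of their paper. They derive it by constructing
the ``partial \'atomaton'' of an NFA, proving it isomorphic to $\cN^{RDR}$, and
following its states as they merge into those of the ``\'atomaton''.

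Several other treatments have appeared. Iv\'an~\cite{Iva16} observed that the atoms of
a language are the classes of its syntactic left congruence, and hence the reverses of
the Nerode classes of the reverse language. Tamm~\cite{Tam15} generalized the
double-reversal method for residual automata, and Myers, Milius and Urbat~\cite{MMU21}
studied atomic NFAs through a duality for semilattice automata.

The simplest earlier proof that we know, and the closest to ours, is due to Ganty,
Guti\'errez and Valero~\cite{GGV19}. They build automata from congruences on words and
identify two of these automata with $\cN^D$ and the minimal DFA. They then show that
$\cN^D$ is minimal if and only if the left language of every state is a union of Nerode
classes~\cite[Theorem~16]{GGV19}. One implication is a separate lemma. The other writes
congruence classes as Boolean combinations of left languages, and invokes the fact that
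Nerode's congruence is the coarsest right congruence saturating the language.
Iv\'an's observation and a duality computation then give the theorem.

We keep the idea of~\cite{GGV19,Iva16} that atoms should be viewed as classes of
indistinguishable words. Our simplification is to apply it directly to a pair of states
of $\cN^D$. A pair that violates minimality is then seen to be the same thing as a pair
of words that violates atomicity. The automata built from congruences, the isomorphisms,
the Boolean combinations and the extremal property all become unnecessary, and no lemma
takes their place.

We also give a new example of a language with no atomic minimal NFA. The example
in~\cite{BrTa14}, based on an automaton of Matz and Potthoff~\cite{MaPo95}, needs four
states and is verified by examining the ways of covering nine quotients by sets of
atoms. A five-state example for the larger class of subatomic NFAs is verified
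in~\cite[Example~4.16]{MMU21} by exhaustive search. Ours has three states and is
verified with four test words.

Notation is fixed in Section~\ref{sec:prelim}, and atoms and \'atomata are treated in
Section~\ref{sec:atoms}. The main theorem is proved in Section~\ref{sec:atomic}; its
proof uses nothing from the earlier sections except definitions.
Section~\ref{sec:minimal} contains the example, and Section~\ref{sec:conc} concludes.

\section{Languages and Automata}
\label{sec:prelim}

Words and languages are over a finite non-empty alphabet $\Sig$. We write $\eps$ for the
empty word, and $w^R$ and $L^R$ for the reverses of a word $w$ and a language $L$.
The \emph{quotients} of $L$ are the languages $w^{-1}L=\{x\mid wx\in L\}$.
A language \emph{separates} two words if it contains exactly one of them.

An NFA $\cN=(Q,\Sig,\delta,I,F)$ has a finite non-empty state set $Q$, a transition
function $\delta\colon Q\times\Sig\to2^Q$, and sets $I$ and $F$ of initial and final
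states. We extend $\delta$ to sets of states and to words, and say that $u$
\emph{leads to} the set $\delta(I,u)$. The \emph{right language} of a state $q$ is
$L_{q,F}(\cN)=\{w\mid\delta(q,w)\cap F\ne\emp\}$, and $\cN$ accepts the union of the
right languages of its initial states. States with the same right language are
\emph{equivalent}. A \emph{minimal NFA} of $L$ is one with the fewest states among all
NFAs accepting $L$.

A DFA has one initial state, and one transition for each state and letter. It is a
\emph{minimal DFA} if all its states are reachable and no two distinct states are
equivalent. The minimal DFA of a regular language $L$ is, up to isomorphism, its
\emph{quotient DFA}. This has the quotients as states, $L$ as initial state, the
transitions $K\xrightarrow{a}a^{-1}K$, and the quotients containing $\eps$ as final
states.

We need two operations on an NFA $\cN$ accepting $L$.
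\begin{enumerate}
\item The \emph{reverse} $\cN^R$ is obtained by turning every transition around and
exchanging $I$ with $F$. It accepts $L^R$.
\item The \emph{determinization} $\cN^D$ is the DFA whose states are the sets
$\delta(I,u)$, $u\in\Sig^*$, including $\emp$ if it occurs. It starts in $I$, has the
transitions $S\xrightarrow{a}\delta(S,a)$, and its final states are the sets that meet
$F$. It accepts $L$, and all its states are reachable.
\end{enumerate}

\section{Atoms and \'Atomata}
\label{sec:atoms}

The following notions are from~\cite{BrTa14}. Let $L$ be a regular language.

\begin{definition}
An \emph{atom} of $L$ is a non-empty intersection formed by choosing, for each quotient
of $L$, either that quotient or its complement.
\end{definition}

In other words, the atoms partition $\Sig^*$, and two words lie in the same atom if and
only if no quotient separates them. We write $[x]$ for the atom containing $x$.

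\begin{definition}
The \emph{\'atomaton} $\cA$ of $L$ is the NFA whose states are the atoms, with a
transition $A\xrightarrow{a}B$ whenever $aB\subseteq A$. The atoms contained in $L$ are
initial, and $[\eps]$ is the only final state.
\end{definition}

The bijection in the next proof is Iv\'an's~\cite{Iva16}; see also~\cite{GGV19}.

\begin{theorem}[Brzozowski and Tamm]
\label{thm:atomaton}
The reverse of the \'atomaton of $L$ is isomorphic to the minimal DFA of $L^R$.
\end{theorem}
\begin{proof}
We have $x\in w^{-1}L$ if and only if $w^R\in(x^R)^{-1}L^R$. Hence
$\varphi([x])=(x^R)^{-1}L^R$ defines a bijection from the atoms of $L$ to the quotients
of $L^R$.

If $w^{-1}L$ separates $ax$ and $ay$, then $(wa)^{-1}L$ separates $x$ and $y$; so
$a[x]\subseteq[ax]$. As atoms are disjoint, the only $a$-transition of $\cA^R$ from
$[x]$ goes to $[ax]$, and $\varphi([ax])=a^{-1}\varphi([x])$.
The initial state $[\eps]$ of $\cA^R$ is mapped to $L^R$. Lastly, $[x]$ is final in
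$\cA^R$ if and only if $x\in L$, that is, $\eps\in\varphi([x])$.
Thus $\varphi$ is an isomorphism onto the quotient DFA of $L^R$.
\end{proof}

\section{Atomic NFAs}
\label{sec:atomic}

\subsection{The Main Theorem}

\begin{definition}
A state of an NFA is \emph{atomic} if its right language is a (possibly empty) union of
atoms of the language accepted by the NFA. The NFA is \emph{atomic} if all its states
are.
\end{definition}

Thus a state is non-atomic exactly when its right language separates two words of the
same atom.

\begin{theorem}[Brzozowski and Tamm]
\label{thm:main}
Let $\cN$ be an arbitrary NFA. Then $\cN^D$ is a minimal DFA if and only if $\cN^R$ is
atomic.
\end{theorem}
\begin{proof}
Let $\cN=(Q,\Sig,\delta,I,F)$ accept $L$, and write $S_u=\delta(I,u)$ for the state of
$\cN^D$ reached by $u$. Reading paths and words backwards, we get
\begin{align}
q\in S_u &\iff u^R\in L_{q,I}(\cN^R), \label{eq:equal}\\
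w\text{ is accepted from }S_u &\iff uw\in L\iff u^R\in(w^R)^{-1}L^R. \label{eq:equiv}
\end{align}
By~\eqref{eq:equal}, $S_u$ and $S_v$ are \emph{distinct} if and only if the right
language of some state of $\cN^R$ separates $u^R$ and $v^R$.
By~\eqref{eq:equiv}, they are \emph{equivalent} if and only if $u^R$ and $v^R$ lie in
the same atom of $L^R$.
So $\cN^D$ has two distinct equivalent states if and only if $\cN^R$ is not atomic.
\end{proof}

No assumption was made on $\cN$: it may have unreachable states or states with empty
right language, and it may accept $\emp$.

\subsection{Consequences}

Applying the theorem to $\cN^R$ gives the form that we shall use in
Section~\ref{sec:minimal}.

\begin{corollary}
\label{cor:reverse}
The atomic NFAs are the NFAs $\cN$ for which $\cN^{RD}$ is a minimal DFA.
\end{corollary}

Brzozowski's original condition~\cite{Brz63} is a special case.

\begin{corollary}
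\label{cor:brz}
If $\cN^R$ is a DFA whose states are all reachable, then $\cN^D$ is a minimal DFA.
\end{corollary}
\begin{proof}
The right languages of the states of $\cN^R$ are quotients of the language it accepts,
and a quotient never separates two words of the same atom.
\end{proof}

In particular, $\cN^{RDRD}$ is a minimal DFA for every $\cN$, and so is $\cA^D$, by
Theorem~\ref{thm:atomaton}. The test of~\cite{BrTa14} for a single state can also be read
off from \eqref{eq:equal} and~\eqref{eq:equiv}: a state $q$ of $\cN^R$ is atomic if and
only if any two equivalent states of $\cN^D$ either both contain $q$ or both omit it.

\section{Minimal NFAs That Are Not Atomic}
\label{sec:minimal}

As reported in~\cite{BrTa14}, Sengoku~\cite{Sen92} claimed that transitions can be added
to any NFA to obtain an NFA $\cB$ for the same language with $\cB^{RD}$ minimal.
By Corollary~\ref{cor:reverse}, every regular language would then have an atomic minimal
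NFA. Brzozowski and Tamm showed that this is false. We do so with the language $K$
accepted by the NFA $\cN$ of Table~\ref{tab:N}, in which state $1$ is the only initial
state and the only final state. Our way of identifying the states of an unknown NFA is a
small instance of the matrix-covering idea of Kameda and Weiner~\cite{KaWe70}.

\begin{table}[hbt]
\caption{The NFA $\cN$, and the test words accepted from each state.}
\label{tab:N}
\begin{center}
$
\begin{array}{|c|c||c|c||c|}
\hline
 & i & a & b & T_i\\
\hline
\leftrightarrow & 1 & \{3\} & \{2\} & \{\eps,aa\}\\
\hline
 & 2 & \{3\} & \{1,2\} & \{aa,b\}\\
\hline
 & 3 & \{1\} & \{1,3\} & \{b,a\}\\
\hline
\end{array}
$
\end{center}
\end{table}

\begin{theorem}
\label{thm:example}
The minimal NFAs of $K^R$ have three states, and none of them is atomic.
\end{theorem}
\begin{proof}
Let $\cM$ be any NFA for $K$ with at most three states. Since $\cN^R$ accepts $K^R$, it
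suffices by Corollary~\ref{cor:reverse} to show that $\cM$ has three states and that
$\cM^D$ is not minimal.

Let $T=\{\eps,aa,b,a\}$, and call the set of words of $T$ accepted from a state its
\emph{trace}. The traces $T_1,T_2,T_3$ of $\cN$ are listed in Table~\ref{tab:N}.
In any NFA for $K$, the set $T\cap u^{-1}K$ is the union of the traces of the states to
which $u$ leads. In $\cN$,
\begin{equation}
\label{eq:words}
\eps,\,aa\text{ lead to }\{1\},\qquad b\text{ leads to }\{2\},\qquad
a,\,ba\text{ lead to }\{3\}.
\end{equation}
Hence each $T_i$ is a union of traces of $\cM$. In particular, $\cM$ has traces $t_1$
and $t_3$ with $\eps\in t_1\subseteq T_1$ and $a\in t_3\subseteq T_3$. These are
distinct, and neither is contained in $T_2$; so $\cM$ has a third state, with trace
$T_2$. Now $t_1$ is the only trace contained in $T_1$, so $t_1=T_1$; likewise $t_3=T_3$.
Give the name $i$ to the state of $\cM$ with trace $T_i$.

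Since no $T_i$ contains another, \eqref{eq:words} holds in $\cM$ too. Therefore $\cM$
has the transition $1\xrightarrow{b}2$, and its only $a$-transitions are
$1\xrightarrow{a}3$, $2\xrightarrow{a}3$ and $3\xrightarrow{a}1$. Its only final state
is $1$, since only $T_1$ contains $\eps$.

In $\cN$, the word $ab$ leads to $\{1,3\}$, and each letter maps $\{1,3\}$ onto a
superset of itself; so $ab\Sig^*\subseteq K$. Thus $aba$ and $abb$ reach equivalent
states of $\cM^D$. These two states are distinct. Indeed, $ab$ is accepted, so in $\cM$
it reaches state $1$, and $abb$ reaches state $2$; but $aba$ does not reach state $2$,
since no $a$-transition enters it.
\end{proof}

The number of states cannot be lowered, over any alphabet.

\begin{proposition}
A language $L$ accepted by an NFA with at most two states has an atomic minimal NFA.
\end{proposition}
\begin{proof}
For $L=\emp$, take a single non-final state. Otherwise, take a minimal NFA of $L$.
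If it has one state, the right language of that state is $L$, which is a union of atoms.
Suppose it has two states, with right languages $X$ and $Y$. Then every non-empty
quotient of $L$ is one of $X$, $Y$ and $X\cup Y$. If $X$ and $Y$ are both quotients, the
NFA is atomic. If not, $L$ has at most two non-empty quotients, and these form an atomic
NFA for $L$ with the transitions inherited from the quotient DFA.
\end{proof}

\section{Conclusions}
\label{sec:conc}

Two words reach distinct states of $\cN^D$ when a state of $\cN^R$ separates their
reverses, and inequivalent states when a quotient of the reverse language does. We
obtained the theorem of Brzozowski and Tamm by comparing these two conditions, without
using the \'atomaton or any other intermediate construction. We also showed that three
is the least number of states for which a language can have no atomic minimal NFA.

\end{document}
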